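\documentclass[reqno]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf x}
\newcommand{\hk}{\mathsf p}
\newcommand{\bZ}{\bar Z}
\newcommand{\e}{\varepsilon}
\begin{document}
\title[From the stochastic telegraph equation to the KPZ equation]{From the stochastic telegraph equation to the KPZ equation in the stochastic higher spin six vertex model}
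\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic higher spin six vertex (SHS6V) model when lines turn with probability of order $1/L$. Lin proved that on a square of side $O(L)$ its fluctuations converge to the stochastic telegraph equation. We determine how far this description extends. For every deterministic boundary condition and every $L\le N\le L^3$, the rescaled height fluctuations on a square of side $N$ agree in law with the lattice stochastic telegraph equation up to an error $O((N/L^3)^{1/4})$, measured with smooth test functions. Both the error and the range are optimal. When $N$ is of order $L^3$, the same model converges to the KPZ equation. When $N$ is of order $L$, we obtain Lin's theorem with a rate and without its smoothness assumption.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Telegraph equation and stochastic telegraph equation}
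Fix $I,J\in\Z_{\ge1}$ and distinct $\beta_1,\beta_2>0$. The telegraph equation on the quadrant and its stochastic version are
\begin{equation}\label{eq:tel}
\Phi_{xy}+I\beta_1\Phi_y+J\beta_2\Phi_x=0,\qquad
\varphi_{xy}+I\beta_1\varphi_y+J\beta_2\varphi_x=\sqrt D\,\eta ,
\end{equation}
where $\eta$ is white noise and $D\ge0$ is deterministic. Given Lipschitz values on the axes, the first equation has a unique locally Lipschitz solution \cite[Section 4]{BG19}. With zero boundary values, the second is solved by
\[
\varphi(X,Y)=\int_0^X\!\!\int_0^Y\cR_{IJ}(X-x,Y-y)\sqrt{D(x,y)}\,\eta(dx\,dy),\qquad
\cR_{IJ}(x,y)=\PP\big(\mathrm{Poi}(I\beta_1x)=\mathrm{Poi}(J\beta_2y)\big),
\]
the two Poisson variables being independent.

We mostly use the discretization from \cite{BG19}. Let $\nabla_x,\nabla_y$ be forward differences, let $e_1,e_2$ be the unit vectors, and put $p^-=p-e_1-e_2$. For $b_i=1-\delta_i\in(\frac12,1)$, define
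\[
\cD F(p)=F(p)-b_1F(p-e_1)-b_2F(p-e_2)+(b_1+b_2-1)F(p^-)=(\nabla_x\nabla_y+\delta_1\nabla_y+\delta_2\nabla_x)F(p^-).
\]
Functions on $\Z_{\ge0}^2$ are extended by zero, and $\partial$ is the set of points of $\Z_{\ge0}^2$ on the axes. Expanding the generating function $[(1-b_1s)(1-b_2t)-\delta_1\delta_2st]^{-1}$ in powers of $\delta_1\delta_2$ gives
\begin{equation}\label{eq:green}
F(P)=\sum_p\cR(P-p)\,\cD F(p),\qquad \cR(x,y)=\PP\big(\mathrm{Bin}(x,\delta_1)=\mathrm{Bin}(y,\delta_2)\big),
\end{equation}
with independent binomials and $\cR=0$ outside the quadrant.

Borodin and Gorin \cite{BG19} found \eqref{eq:tel} in the stochastic six vertex model ($I=J=1$) with turning probabilities of order $1/L$, on domains of side $O(L)$. The central limit theorem for general boundary data was proved in \cite{ST19} and \cite{BG19}. The version in \cite{ST19} allows Lipschitz data and concerns finite dimensional distributions. Lin \cite[Theorem 1.7]{Lin} proved a functional central limit theorem for all $I,J$ and piecewise $C^1$ data. These theorems give no rate and do not cover larger domains.

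Under other scalings of the weights, these models converge to the KPZ equation \cite{CT17,CGST20,LinKPZ}. Borodin and Gorin \cite[Section 1.1]{BG19} asked for an interpolation between their results and those of \cite{CGST20}. We show that both equations occur under one scaling of the weights, and that the size of the domain interpolates between them.

\subsection{The SHS6V model}
The model was introduced in \cite{CP16}, and we use the conventions of \cite{Lin}. A vertex receives $v\in\{0,\dots,I\}$ lines from below and $h\in\{0,\dots,J\}$ lines from the left, and sends them upward and to the right. Put $\nu=q^{-I}$. When $J=1$, the transitions that change $(v,h)$ have probabilities
\[
L^{(1)}_\alpha(v,0;v-1,1)=\frac{\alpha(1-q^v)}{1+\alpha},\qquad L^{(1)}_\alpha(v,1;v+1,0)=\frac{1-\nu q^v}{1+\alpha}.
\]
For general $J$, stack $J$ such vertices with parameters $\alpha,\alpha q,\dots,\alpha q^{J-1}$ from the bottom. Place the $h$ incoming lines on a random $h$-element set $S$ of rows, with probability proportional to $\prod_{i\in S}q^{i-1}$, and add up the horizontal outputs.

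A \emph{boundary condition} is any deterministic choice of the lines entering $\Z_{\ge0}^2$ along the axes. The vertices are then sampled one at a time, in any order compatible with the coordinatewise order. The height function is defined by $H(0)=0$, $\nabla_xH=-v$ and $\nabla_yH=h$, where $v(p),h(p)$ are the inputs of the vertex $p$. It is interpolated bilinearly. As in \cite{Lin}, we take
\begin{equation}\label{eq:scaling}
q=e^{\ell},\quad \ell=\frac{\beta_1-\beta_2}{L},\qquad b_2:=\frac{1+\alpha q^J}{1+\alpha}=e^{-J\beta_2/L},\qquad b_1:=\frac{\alpha+\nu}{1+\alpha}.
\end{equation}
Then $\delta_1=I\beta_1/L+O(L^{-2})$ and $\delta_2=J\beta_2/L+O(L^{-2})$.

Throughout, $L$ is large. Constants may depend on $I,J,\beta_1,\beta_2$ and on parameters fixed in a statement. Except in the proof of Theorem \ref{thm:kpz}, they never depend on the boundary condition. We write $\|\cdot\|_r$ for the $L^r(\PP)$ norm and $\square_N=\{0,\dots,N\}^2$.

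\subsection{Four point relation}
Put $Z=q^H$ and $\xi(p)=\cD Z(p)$ for $p\in\Z_{\ge1}^2$. Let $\cF_p$ be generated by the heights sampled before $H(p)$. Define
\[
\cQ[F]=L^{-1}\big[(\beta_1+\beta_2)\nabla_xF\,\nabla_yF+\ell F\,(I\beta_1\nabla_yF-J\beta_2\nabla_xF)\big].
\]
The only facts about the weights that we need are the following, valid for each $r\ge1$:
\begin{gather}
\E[\xi(p)\mid\cF_p]=0,\qquad \E[\xi(p)^2\mid\cF_p]=\cQ[Z](p^-)+O\big(L^{-4}Z(p^-)^2\big),\label{eq:four}\\
\E[|\xi(p)|^r\mid\cF_p]\le C_rL^{-r-1}Z(p^-)^r.\label{eq:ximom}
\end{gather}
The relations \eqref{eq:four} are \cite[Theorems 2.3 and 2.5]{Lin}. The error term is stated there on domains of side $O(L)$. It holds everywhere in the form above, because the conditional law of $\xi(p)/Z(p^-)$ depends only on the inputs of one vertex. The bound \eqref{eq:ximom} follows from $\xi(p)=Z(p)-\E[Z(p)\mid\cF_p]$ and the fact that the outputs of a vertex differ from its inputs with probability $O(1/L)$ \cite[Lemma 2.4]{Lin}.

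For $F>0$, call $v_F=-\nabla_x\log_qF$ and $h_F=\nabla_y\log_qF$ the \emph{slopes} of $F$. If they are bounded, then
\begin{equation}\label{eq:sigma}
\cQ[F]=L^{-1}\ell^2F^2\big(\sigma^2(v_F,h_F)+O(L^{-1})\big),\qquad \sigma^2(v,h):=\beta_1h(I-v)+\beta_2v(J-h).
\end{equation}
The mean $\bZ=\E Z$ solves $\cD\bZ=0$ on $\Z_{\ge1}^2$. Its slopes lie in $[0,I]\times[0,J]$, since those of $Z$ do. We set $\mathfrak h=\log_q\bZ$ and $\bar\sigma=\sigma(v_{\bZ},h_{\bZ})\ge0$.

\subsection{The stochastic telegraph equation and the KPZ equation as limits of the SHS6V model}
Let $\varphi_L$ solve the lattice stochastic telegraph equation
\[
\cD\varphi_L(p)=\ell L^{-1/2}\bZ(p)\,\bar\sigma(p^-)\,\eta(p)\quad(p\in\Z_{\ge1}^2),\qquad\varphi_L|_\partial=0,
\]
with independent standard normal variables $\eta(p)$. Put $\phi_L=\varphi_L/(\ell\bZ)$. Let $\mathcal T$ be the class of $f\in C^3(\R)$ with $|f'|,|f''|,|f'''|\le1$.

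\begin{theorem}\label{thm:gauss}
Let $L\le N\le L^3$ and $\e=(N/L^3)^{1/4}$. The following hold for every boundary condition.
\begin{enumerate}[(i).]
\item For $r\ge2$ and $P\in\square_N$, we have $\|H(P)-\mathfrak h(P)\|_r\le C_r(NL)^{1/4}$.
\item Take any finite number of points $P_i\in\square_N$ and reals $c_i$ with $\sum|c_i|\le1$. Write $\langle F\rangle=(NL)^{-1/4}\sum_ic_iF(P_i)$. Then
\[
\sup_{f\in\mathcal T}\big|\E f(\langle H-\mathfrak h\rangle)-\E f(\langle\phi_L\rangle)\big|\le C\e .
\]
The same holds with $H-\mathfrak h$ replaced by $H-\E H$ or by $(Z-\bZ)/(\ell\bZ)$.
\end{enumerate}
\end{theorem}

On domains of side $O(L)$, the lattice equation can be replaced by the continuum one.

\begin{cor}\label{cor:cont}
Suppose that $L^{-1}H(L\cdot,0)\to\chi$ and $L^{-1}H(0,L\cdot)\to\psi$ locally uniformly. Let $\Phi$ solve the telegraph equation with boundary values $e^{(\beta_1-\beta_2)\chi}$ and $e^{(\beta_1-\beta_2)\psi}$. Let $\varphi$ solve the stochastic equation in \eqref{eq:tel} with zero boundary values and
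\[
D=(\beta_1+\beta_2)\Phi_x\Phi_y+(\beta_1-\beta_2)\Phi\,(I\beta_1\Phi_y-J\beta_2\Phi_x).
\]
Then $U_L:=\sqrt L\,(Z-\bZ)(L\cdot,L\cdot)\Rightarrow\varphi$ in $C(\R_{\ge0}^2)$. Moreover, fix $A\ge1$ and let $d_L$ be the uniform error on $[0,A]$ in the two boundary limits. For $z_i\in[0,A]^2$, $\sum|c_i|\le1$ and $f\in\mathcal T$,
\[
\Big|\E f\Big(\sum c_iU_L(z_i)\Big)-\E f\Big(\sum c_i\varphi(z_i)\Big)\Big|\le C_A(L^{-1/2}+d_L).
\]
\end{cor}

We turn to domains of side $L^3$. Fix $\rho_1\in(0,I)$, and define $\rho_2=\rho_2(L)$ by $(q^{-\rho_1}-b_1)(q^{\rho_2}-b_2)=\delta_1\delta_2$. This says that $W_\rho(x,y)=q^{\rho_2y-\rho_1x}$ solves the lattice telegraph equation. We have
\[
\rho_2\to\rho_2^*=\frac{J\beta_2\rho_1}{\beta_1(I-\rho_1)+\beta_2\rho_1}\in(0,J).
\]
The numbers $\hat\delta_1=1-b_1q^{\rho_1}$ and $\hat\delta_2=1-b_2q^{-\rho_2}$ are positive and of order $1/L$. To $p=(x,y)$ we attach the scaled coordinates
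\[
\st(p)=L^{-2}(\hat\delta_1x+\hat\delta_2y),\qquad\sx(p)=L^{-1}(\hat\delta_1x-\hat\delta_2y),
\]
in which the quadrant is $\{|\sx|\le L\st\}$. Given constants $c_L>0$, put
\[
\cZ_L=c_L\frac{Z}{W_\rho},\qquad \mu_L=\frac{c_L}{L}\sum_{a\in\partial}\frac{\cD Z(a)}{W_\rho(a)}\,\delta_{\sx(a)} .
\]
The measure $\mu_L$ is deterministic, and it is positive by \eqref{eq:pos} below.

\begin{theorem}\label{thm:kpz}
Suppose that $\mu_L\to\mu\ne0$ vaguely and that $\sup_L\int e^{-A|\sx|}d\mu_L<\infty$ for some $A>0$. Then $\cZ_L$, as a function of $(\st,\sx)$, converges in law in $C((0,\infty)\times\R)$ to the mild solution of
\begin{equation}\label{eq:she}
\partial_\st\cZ=\tfrac12\partial_\sx^2\cZ+\lambda\cZ\eta,\qquad\cZ(0,\cdot)=\mu,\qquad
\lambda^2=\frac{(\beta_1-\beta_2)^2\sigma^2(\rho_1,\rho_2^*)}{2IJ\beta_1\beta_2}.
\end{equation}
Consequently $\ell\,(H+\rho_1x-\rho_2y)+\log c_L$ converges in law to $\log\cZ$, the Hopf--Cole solution of the KPZ equation.
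\end{theorem}

For example, the \emph{flat} data $H(x,0)=-\lfloor\rho_1x\rfloor$, $H(0,y)=\lfloor\rho_2y\rfloor$ satisfy $Z/W_\rho=1+O(1/L)$ on $\partial$. With $c_L=1$, summation by parts shows that $\mu$ is Lebesgue measure. For the domain wall data $H(x,0)=0$, $H(0,y)=Jy$ with $\beta_1<\beta_2$, the ratio $Z/W_\rho$ decays geometrically along both axes on the scale $L$. Then $\mu=\delta_0$ for a suitable $c_L$ of order $L$.

Flat data show that Theorem \ref{thm:gauss} cannot be improved.

\begin{prop}\label{prop:sharp}
For flat data there is $c>0$ with the following properties.
\begin{enumerate}[(i).]
\item If $L\le N\le cL^3$ and $P=(N,N)$, then $\operatorname{Var}H(P)\ge c(NL)^{1/2}$ and $|\E H(P)-\mathfrak h(P)|\ge c\e(NL)^{1/4}$.
\item Let $0<\theta\le c$, let $P_L$ be lattice points with $(\st,\sx)(P_L)\to(\theta,0)$, and let $N$ be the larger coordinate of $P_L$. Then
\[
\liminf_{L\to\infty}\Big|\E\sin\frac{H(P_L)-\E H(P_L)}{(NL)^{1/4}}\Big|\ge c\,\theta^{1/4}.
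\]
\end{enumerate}
\end{prop}

By (i), the error $\e$ is attained by $f(u)=u$ at every scale. In (ii), $\e$ is of order $\theta^{1/4}$, while the expectation would vanish for any centered Gaussian variable. So the exponent $1/4$ is also optimal after centering by the true mean, and Gaussian behavior ends at $N\asymp L^3$.

We keep $I,J,\beta_1,\beta_2$ fixed, so the regime of \cite{CGST20,LinKPZ} is not a special case of ours. We also make no claim about the optimal rate in Kolmogorov distance.

As in \cite{BG19,ST19,Lin}, we write $Z-\bZ$ as a sum of martingale increments. The main new estimate is an $\ell^2$ bound on the resulting kernel, uniform over all boundary conditions. It comes from viewing the kernel as a mixture of binomial bridges. The term $\nabla_xZ\,\nabla_yZ$ in the quadratic variation is handled by summation by parts, which \cite{ST19} applied to its deterministic part. At the KPZ scale we instead apply the telegraph operator to $\cZ_L^2$. This is a lattice form of the classical null form identity $2F_xF_y=(F^2)_{xy}-2FF_{xy}$, and it takes the place of the two-particle duality estimates of \cite{CGST20,LinKPZ}. The tilt by $W_\rho$ and the use of a martingale problem follow \cite{BeG97,CGST20}.

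Section \ref{sec:est} contains the estimates that hold for all boundary conditions. Section \ref{sec:proofs} derives the results stated above.

\section{Estimates from the four point relation}\label{sec:est}

\subsection{The Riemann function}
Adding one Bernoulli variable in \eqref{eq:green} shows that
\begin{equation}\label{eq:mono}
\cR(z+e_i)\ge b_i\cR(z)\quad(z\in\Z^2),\qquad|\cR(z+e_i)-\cR(z)|\le\delta_i\quad(z\in\Z_{\ge0}^2).
\end{equation}

\begin{lemma}\label{lem:max}
For any $b_1,b_2\in(\frac12,1)$, if $\cD V=0$ on $\Z_{\ge1}^2$, then $|V(P)|\le3\max\{|V(a)|:a\in\partial,\ a\le P\}$.
\end{lemma}
\begin{proof}
Let $P\ne0$. By \eqref{eq:green}, $V(P)=\sum_{a\in\partial}\omega(a)V(a)$. For $a\ne0$ on the $i$-th axis, $\omega(a)=\cR(P-a)-b_i\cR(P-a-e_i)\ge0$. Also $\omega(0)=-(b_1+b_2-1)\cR(P^-)\ge-1$. Taking $V=1$ gives $\sum\omega=1$, so $\sum|\omega|\le3$.
\end{proof}

Define
\[
K(P,p)=\frac{\cR(P-p)\bZ(p)}{\bZ(P)},\qquad U=\frac Z{\bZ}-1 .
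\]
By \eqref{eq:green},
\begin{equation}\label{eq:U}
U(P)=\sum_{p\in\Z_{\ge1}^2}K(P,p)\frac{\xi(p)}{\bZ(p)},\qquad
\phi_L(P)=L^{-1/2}\sum_{p\in\Z_{\ge1}^2}K(P,p)\,\bar\sigma(p^-)\eta(p).
\end{equation}

\begin{prop}\label{prop:K}
For $P,p\in\Z_{\ge0}^2$,
\begin{equation}\label{eq:K1}
0\le K(P,p)\le1,\qquad K(P,p+e_i)\le(1+C/L)K(P,p),\qquad\sum_{a\in\partial}K(P,a)\le CL .
\end{equation}
If $S$ is a union of $w\ge1$ columns of the quadrant, then
\begin{equation}\label{eq:K2}
\sum_{p\in S}K(P,p)^2\le C\big(L^2+L^{3/2}w^{1/2}+w\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1} (mixture of bridges). By \eqref{eq:scaling}, $L(q^{-I}-b_1)\to I\beta_2$ and $L(q^J-b_2)\to J\beta_1$. Hence $\min(1,q^{-I})-b_1$ and $\min(1,q^J)-b_2$ are at least $c/L$. The slope bounds now give
\begin{equation}\label{eq:pos}
\cD\bZ(0)=\bZ(0),\qquad c\bZ(a)/L\le\cD\bZ(a)\le C\bZ(a)/L\quad(a\in\partial\setminus\{0\}).
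\end{equation}
Thus $\pi(a)=\cR(P-a)\cD\bZ(a)/\bZ(P)$ is a probability measure on $\partial$. It satisfies $\pi(0)=K(P,0)$ and $\pi(a)\asymp K(P,a)/L$ for $a\neq0$. Expanding $\bZ(p)$ by \eqref{eq:green}, we get
\[
K(P,p)=\sum_{a\le P}\pi(a)B_{P-a}(p-a),\qquad B_z(u)=\frac{\cR(u)\cR(z-u)}{\cR(z)}.
\]
Let $\mathsf S_x$ and $\mathsf S'_y$ be independent Bernoulli random walks with parameters $\delta_1$ and $\delta_2$. For $(x,y)\le(X,Y)$,
\[
B_{(X,Y)}(x,y)=\PP(\mathsf S_x=\mathsf S'_y\mid\mathsf S_X=\mathsf S'_Y)\le1 .
\]
Together with \eqref{eq:mono} and the slope bounds, this proves \eqref{eq:K1}. By Jensen's inequality, the sum in \eqref{eq:K2} is at most $\sum_a\pi(a)\Sigma(a)$, where $\Sigma(a)=\sum_{p\in S}B_{P-a}(p-a)^2$. From now on, write $P-a=(X,Y)$.

\textbf{Step 2} (steep bridges). For $\theta>0$, the binomial formula gives $\cR(X,Y)\le(b_1+\delta_1/\theta)^X(b_2+\theta\delta_2)^Y$. Also $\bZ(P)/\bZ(a)\ge e^{-CX/L}\min(1,q^J)^Y$. With a small fixed $\theta$ we obtain $K(P,a)\le e^{(CX-cY)/L}$. Hence there is $C_0\ge1$ such that
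\[
K(P,a)\le e^{-cY/L}\quad\text{and}\quad\Sigma(a)\le(Y+1)^2\qquad\text{whenever }Y>C_0X .
\]
On the vertical axis each value of $Y$ occurs once. On the horizontal axis $Y$ is constant, and at most $Y+1$ points satisfy $Y>C_0X$. So these points contribute at most $CL^2$ to $\sum\pi\Sigma$.

\textbf{Step 3} (the other bridges). Let $Y\le C_0X$. Condition further on the common value $k$ of $\mathsf S_X$ and $\mathsf S_Y'$, and denote the conditional law by $\PP_k$. The two sets of jump times are then independent uniform $k$-subsets. By Jensen's inequality, $\Sigma(a)\le\E\Sigma_k$, where $\Sigma_k$ is the sum of $\PP_k(\mathsf S_x=\mathsf S'_y)^2$ over $0\le y\le Y$ and over a set of at most $w$ values $x\in[0,X]$.

The $k+1$ gaps between jumps are exchangeable, so $\sum_{y=0}^Y\PP_k(\mathsf S'_y=j)=(Y+1)/(k+1)$ for $0\le j\le k$. Therefore
\[
\Sigma_k\le\frac{Y+1}{k+1}\sum_x\max_j\PP_k(\mathsf S_x=j).
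\]
If $k\ge\min(X,Y)/2$, this is at most $Cw$.

Suppose that $k<\min(X,Y)/2$. For $k\ge1$ and $0<x<X$, the standard bounds on binomial probabilities with parameter $s=k/X\le\frac12$ give
\[
\PP_k(\mathsf S_x=j)=\frac{\PP(\mathrm{Bin}(x,s)=j)\,\PP(\mathrm{Bin}(X-x,s)=k-j)}{\PP(\mathrm{Bin}(X,s)=k)}\le C\sqrt{\frac{X}{k\min(x,X-x)}} .
\]
Hence $\sum_x\max_j\PP_k(\mathsf S_x=j)\le C\sqrt{wX/(k+1)}$. This also holds for $k=0$, where the sum is at most $\min(w,X+1)$. In all cases,
\[
\Sigma_k\le Cw+C\sqrt{\frac w{X+1}}\;\frac{(X-k)(Y-k)}{(k+1)^{3/2}} .
\]
The law of $k$ has weights $m_k\propto\binom Xk\binom Yk\kappa^k$, where $\kappa=\delta_1\delta_2/(b_1b_2)\asymp L^{-2}$. They satisfy $(k+1)^2m_{k+1}=\kappa(X-k)(Y-k)m_k$. It follows that $\E k^2\le\kappa XY$ and
\[
\E\frac{(X-k)(Y-k)}{(k+1)^{3/2}}=\kappa^{-1}\E k^{1/2}\le\kappa^{-3/4}(XY)^{1/4}\le CL^{3/2}X^{1/2}.
\]
Thus $\Sigma(a)\le C(w+L^{3/2}w^{1/2})$, which proves \eqref{eq:K2}.
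\end{proof}

\subsection{Moment bounds}
Rosenthal's inequality \cite[Theorem 2.12]{HH80} says that a martingale $M$ with increments $d_i$ satisfies
\[
\E|M|^r\le C_r\Big(\E\Big(\sum\E[d_i^2\mid\text{past}]\Big)^{r/2}+\sum\E|d_i|^r\Big),\qquad r\ge2 .
\]
Let $g$ be deterministic and finitely supported in $\Z_{\ge1}^2$. We combine this inequality with \eqref{eq:ximom}, Minkowski's inequality and the bound $L^{-r-1}\sum|g|^r\le(L^{-1}\|g\|_{\ell^\infty})^{r-2}L^{-3}\|g\|_{\ell^2}^2$. The result is
\begin{equation}\label{eq:ros}
\Big\|\sum_pg(p)\frac{\xi(p)}{\bZ(p)}\Big\|_r\le C_r\big(L^{-3/2}\|g\|_{\ell^2}+L^{-1}\|g\|_{\ell^\infty}\big)\max_{g(p)\ne0}\Big\|\frac{Z(p^-)}{\bZ(p^-)}\Big\|_r .
\end{equation}
Let $U_S(P)$ be the part of the first sum in \eqref{eq:U} with $p\in S$.

\begin{prop}\label{prop:mom}
Fix $T>0$ and $r\ge2$. If $P=(X,Y)$ with $X\le TL^3$, and $S$ is a union of $w\le X$ columns, then
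\[
\|U_S(P)\|_r\le C\Big(\frac{w+L}{L^3}\Big)^{1/4}.
\]
In particular $\|U(P)\|_r\le C((X+L)/L^3)^{1/4}$.
\end{prop}
\begin{proof}
By \eqref{eq:ros} and Proposition \ref{prop:K}, the claim holds with the extra factor $\max\|Z/\bZ\|_r$ from \eqref{eq:ros}. We show that this factor is bounded. Choose $w_0=\lfloor cL^3\rfloor$ with $c$ so small that the prefactor for $w_0$ columns is at most $\frac12$. Let $u_j$ be the supremum of $\|Z/\bZ\|_r$ over $\{x\le jw_0\}$. It is finite, because $Z/\bZ\le e^{Cx/L}$. Splitting \eqref{eq:U} into blocks of $w_0$ columns gives $u_j\le1+\frac12\sum_{i=1}^ju_i$. Hence $u_j\le2^j$.
\end{proof}

To pass from $Z$ to $H$ we need a lower tail bound. Since Proposition \ref{prop:mom} is uniform in the boundary condition, we can iterate it as in Mueller's positivity argument \cite{Mue91}.

\begin{prop}\label{prop:log}
Let $L\le N\le L^3$, $P\in\square_N$ and $U=U(P)$. For each $n\ge1$,
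\[
\|\log(1+U)-U\|_n\le C_n\e^2,\qquad\|\log(1+U)-U+U^2/2\|_n\le C_n\e^3 .
\]
\end{prop}
\begin{proof}
Let $\mathcal G_j$ be generated by the heights on $\{x\le j\}$, and put $M_j=\E[Z(P)\mid\mathcal G_j]$. Given $\mathcal G_j$, the model on $\{x\ge j\}$ is again an SHS6V model with a deterministic boundary condition. In that model, $M_{j'}/M_j-1$ equals $U_S(P)$, where $S$ consists of the columns $j+1,\dots,j'$.

For an integer $1\le k\le N/L$, cut the columns up to $P$ into at most $k$ blocks of width at most $2N/k$. If $1+U<2^{-k}$, then $M_{j'}/M_j<\frac12$ for one of the blocks. Proposition \ref{prop:mom} and Markov's inequality give
\[
\PP(1+U<2^{-k})\le C_rk^{1-r/4}\e^r .
\]
Also $|\log(1+U)|\le CN/L$ deterministically. Summing over $k$, we get $\E[|\log(1+U)|^n;U<-\frac12]\le C_r\e^r$ for all large $r$. On $\{U\ge-\frac12\}$, use Taylor's formula and $\|U\|_r\le C_r\e$.
\end{proof}

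\subsection{The quadratic variation}
\begin{prop}\label{prop:qv}
Let $L\le N\le L^3$ and $P,P'\in\square_N$, and put
\[
g(p)=\frac{\cR(P-p)\cR(P'-p)}{\bZ(P)\bZ(P')}.
\]
Let $W$ be deterministic, with $|W|+L|\nabla_xW|+L|\nabla_yW|+L^2|\nabla_x\nabla_yW|\le C_1\bZ$ on $\square_N$. Let $\zeta=\max_{\square_N}\|(Z-W)/\bZ\|_2$. Then, with $C$ depending on $C_1$,
\[
\E\Big|\sum_{p\in\Z_{\ge1}^2}g(p)\Big(\E[\xi(p)^2\mid\cF_p]-\cQ[W](p^-)\Big)\Big|\le C(\zeta+L^{-1})\e^2 .
\]
\end{prop}
\begin{proof}
Put $G=g\bZ^2=K(P,\cdot)K(P',\cdot)$. By \eqref{eq:K2}, $\sum G\le CL^3\e^2$. So the error term in \eqref{eq:four} contributes $O(\e^2/L)$.

Let $V=Z-W$. Then $L(\cQ[Z]-\cQ[W])$ is a linear combination, with bounded coefficients, of the terms
\[
\ell V\nabla_xZ,\quad\ell V\nabla_yZ,\qquad F\nabla_xV\ \ \big(F=\nabla_yZ\text{ or }\ell W\big),\qquad F\nabla_yV\ \ \big(F=\nabla_xW\text{ or }\ell W\big).
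\]
The first two have $L^1$ norm at most $C\zeta\bZ^2/L^2$, so they contribute $O(\zeta\e^2)$.

Consider $F\nabla_xV$. We have $|F|\le C(Z+\bZ)/L$ and
\[
\E\big[|\nabla_xF(p^-)|\,\big|\,\cF_p\big]\le C(Z+\bZ)(p^-)/L^2 .
\]
For $F=\nabla_yZ$, this follows from $\nabla_x\nabla_yZ(p^-)=\xi(p)-(\delta_1\nabla_yZ+\delta_2\nabla_xZ)(p^-)$ and \eqref{eq:ximom}. Summing by parts along the row of height $y\ge1$,
\[
\sum_{x\ge1}g(p)(F\nabla_xV)(p^-)=-g(1,y)(FV)(0,y-1)-\sum_{x\ge1}V(p-e_2)\big[g(p)\nabla_xF(p^-)+F(p-e_2)\nabla_xg(p)\big],
\]
where $p=(x,y)$. Since $V(p-e_2)$ is $\cF_p$-measurable, the $L^1$ norm of this expression is at most
\[
C\zeta\Big(L^{-1}G(1,y)+L^{-2}\sum_{x\ge1}G+L^{-1}\sum_{x\ge1}\bZ^2|\nabla_xg|\Big).
\]
By \eqref{eq:K1}, $(\nabla_xG)_+\le CG/L$. As $G$ is finitely supported,
\[
\sum_{x\ge1}\bZ^2|\nabla_xg|\le\sum_{x\ge1}|\nabla_xG|+\frac CL\sum_{x\ge1}G
=G(1,y)+2\sum_{x\ge1}(\nabla_xG)_++\frac CL\sum_{x\ge1}G\le G(1,y)+\frac{C}L\sum_{x\ge1}G .
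\]
Also $\sum_yG(1,y)\le C\sum_yK(P,(0,y))\le CL$. Summing over $y$ and dividing by $L$, we find that $F\nabla_xV$ contributes at most $C\zeta(L^{-1}+\e^2)\le C\zeta\e^2$. The terms $F\nabla_yV$ are treated in the same way along columns.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The Gaussian range}
The next lemma is Lindeberg's method with a random remaining variance, a standard device for martingales (see \cite{Bol82}). Let $\mathcal N$ denote an independent standard normal variable.

\begin{lemma}\label{lem:lind}
Let $M_n=\sum_{i\le n}d_i$ be a martingale, with conditional variances $v_i$ and $V_n=\sum_{i\le n}v_i$. For $s\ge0$ and $f\in\mathcal T$,
\[
|\E f(M_n)-\E f(s\mathcal N)|\le\tfrac12\E|V_n-s^2|+C\sum_i\E|d_i|^3 .
\]
\end{lemma}
\begin{proof}
Put $u(a,m)=\E f(m+\sqrt a\,\mathcal N)$ and $a_i=(s^2-V_i)_+$. Then $v_i'=a_{i-1}-a_i\in[0,v_i]$ is predictable, and $u(a_{i-1},m)=\E u(a_i,m+\sqrt{v_i'}\,\mathcal N)$. A second order Taylor expansion of $u(a_i,\cdot)$ at $M_{i-1}$ gives
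\[
|\E u(a_i,M_i)-\E u(a_{i-1},M_{i-1})|\le\tfrac12\E(v_i-v_i')+C\E|d_i|^3 .
\]
Sum over $i$, using $\sum(v_i-v_i')=(V_n-s^2)_+$ and $|u(a_n,M_n)-f(M_n)|\le a_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We have $H-\mathfrak h=\ell^{-1}\log(1+U)$ and $(NL)^{1/4}=L\e$. So (i) follows from Propositions \ref{prop:mom} and \ref{prop:log}. By Proposition \ref{prop:log} and $\E U=0$, both $\langle H-\mathfrak h\rangle$ and $\langle H-\E H\rangle$ are within $C\e$ of $\langle U/\ell\rangle$ in $L^1$. It therefore suffices to prove (ii) for $\langle U/\ell\rangle$.

By \eqref{eq:U}, this variable is a sum of the martingale increments
\[
d_p=\frac1{(\beta_1-\beta_2)\e}\sum_ic_iK(P_i,p)\frac{\xi(p)}{\bZ(p)} .
\]
From \eqref{eq:ximom}, Propositions \ref{prop:K} and \ref{prop:mom}, and $\e^2\ge1/L$, we get
\[
\sum_p\E|d_p|^3\le C\e^{-3}L^{-4}\cdot L^3\e^2\le C\e .
\]
Apply Proposition \ref{prop:qv} to each pair $P_i,P_j$ with $W=\bZ$. Its hypothesis holds because $\cD\bZ=0$ off the boundary, and $\zeta\le C\e$. By \eqref{eq:sigma}, the sum of the conditional variances of the $d_p$ is within $C\e$, in $L^1$, of
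\[
\frac1{L^3\e^2}\sum_p\Big(\sum_ic_iK(P_i,p)\Big)^2\bar\sigma(p^-)^2=\operatorname{Var}\langle\phi_L\rangle .
\]
Lemma \ref{lem:lind} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
We work on $[0,AL]^2$, where $\bZ\asymp1$ and $\e^2\asymp1/L$. Put $W(p)=\Phi(p/L)$. Since $\Phi$ is Lipschitz, \eqref{eq:tel} shows that $\Phi_{xy}$ is bounded. Thus $\Phi_x$ is Lipschitz in $y$ and $\Phi_y$ is Lipschitz in $x$. It follows that $W$ satisfies the hypothesis of Proposition \ref{prop:qv}. Integrating over the cell with corners $p^-/L$ and $p/L$ also gives
\[
\cD W(p)=O(L^{-3}),\qquad L\,\cQ[W](p^-)=\int_{\text{cell}}D+O(L^{-3}).
\]
By \eqref{eq:green} and Lemma \ref{lem:max}, $|\bZ-W|\le C(d_L+L^{-1})$. Hence $\zeta\le C(d_L+L^{-1/2})$.

Poisson approximation of the binomial law gives $\cR(z)=\cR_{IJ}(z/L)+O(L^{-1})$. Assume first that the $Lz_i$ are lattice points. By Proposition \ref{prop:qv}, the total conditional variance of $\sum c_iU_L(z_i)$ is within $C(d_L+L^{-1/2})$ of $\operatorname{Var}\sum c_i\varphi(z_i)$ in $L^1$. The third absolute moments of its increments sum to $O(L^{-1/2})$. Lemma \ref{lem:lind} gives the stated rate. Rounding general $z_i$ to the lattice changes $U_L$ by $O(L^{-1/2})$ and the limiting variance by $O(L^{-1})$. In particular, finite dimensional distributions converge.

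For distinct lattice points, \eqref{eq:mono} gives $\sum_p(\cR(P-p)-\cR(P'-p))^2\le CL|P-P'|$. Then \eqref{eq:ros} yields $\|U_L(z)-U_L(z')\|_r\le C_r|z-z'|^{1/2}$, which extends below the lattice scale by interpolation. Kolmogorov's criterion gives tightness, as in \cite[Proposition 3.2]{Lin}.
\end{proof}

\subsection{The KPZ scale}
Let $\hat\cD$ and $\hat\cR$ be defined with $\hat b_i=1-\hat\delta_i$ in place of $b_i$. The choice of $\rho_2$ gives $\hat\delta_1\hat\delta_2=q^{\rho_1-\rho_2}\delta_1\delta_2$, and hence
\[
\hat\cD(F/W_\rho)=(\cD F)/W_\rho,\qquad\hat\cR=\cR/W_\rho .
\]
So $\hat\cD\cZ_L=\hat\xi:=c_L\xi/W_\rho$ on $\Z_{\ge1}^2$. Put $\hk_L=L\hat\cR$, and let $\hk_\st(\sx)=(2\pi\st)^{-1/2}e^{-\sx^2/2\st}$. By \eqref{eq:green} and Proposition \ref{prop:mom},
\begin{equation}\label{eq:mean}
\E\cZ_L(P)=\sum_{a\in\partial}\hk_L(P-a)\,\mu_L(\{\sx(a)\}),\qquad
\Big\|\frac{\cZ_L(P)}{\E\cZ_L(P)}-1\Big\|_r\le C_{r,T}\big(\st(P)+L^{-2}\big)^{1/4}\quad(\st(P)\le T).
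\end{equation}

\begin{lemma}\label{lem:hk}
Fix $T,A'>0$. Let $z\in\Z^2$ have scaled coordinates $(\st,\sx)$, with $0\le\st\le T$. Then
\begin{align}
\hk_L(z)&\le C(\st+L^{-2})^{-1/2}e^{-A'|\sx|},\label{eq:hk1}\\
|\hk_L(z)-\hk_\st(\sx)|&\le C\min\big(L^{-1}\st^{-1},\,L^{-1/2}\st^{-3/4}e^{-A'|\sx|}\big)\qquad(\st>0).\label{eq:hk2}
\end{align}
\end{lemma}
\begin{proof}
We use the local limit theorem for a sum $\mathsf S$ of independent Bernoulli variables with variance $s^2$: uniformly in $j$, the probability $\PP(\mathsf S=j)$ differs from the matching normal density by at most $C/s^2$ (see \cite{Pit97}).

The bound \eqref{eq:hk1} is trivial for $z=0$ and for $z$ outside the quadrant. Otherwise $\hat\cR(z)=\PP(\mathsf S=0)$, where $\mathsf S$ is a difference of two binomials. Its mean is $m=L\sx$, and its variance is $n(1+O(1/L))$, where $n=L^2\st\ge|m|$. Tilt the law of $\mathsf S$ by $e^{\theta\mathsf S}$ with $\theta=-cm/n$ and $c$ small. Then $\E e^{\theta\mathsf S}\le e^{-c'm^2/n}$, and the tilted law is a difference of binomials with variance of order $n$. Hence $\hat\cR(z)\le C(1+n)^{-1/2}e^{-c'\sx^2/\st}$, which implies \eqref{eq:hk1}.

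Inside the quadrant, the local limit theorem gives the first bound in \eqref{eq:hk2}. Replacing the variance by $n$ costs $O(L^{-1}n^{-1/2})=O(1/n)$. Outside the quadrant, $|\sx|\ge L\st$, so $\hk_\st(\sx)\le C/(L\st)$. The second bound is the geometric mean of the first and of the bound $C\st^{-1/2}e^{-2A'|\sx|}$, which holds for both kernels.
\end{proof}

\begin{prop}[tightness]\label{prop:tight}
Under the assumptions of Theorem \ref{thm:kpz}, $\cZ_L$ is tight in $C((0,\infty)\times\R)$, and its moments are locally uniformly bounded. For $\st\le T$, every limit point satisfies
\begin{equation}\label{eq:init}
\|\cZ(\st,\sx)-\hk_\st*\mu(\sx)\|_2\le C_T\,\st^{1/4}\,\hk_\st*\mu(\sx).
\end{equation}
\end{prop}
\begin{proof}
Let $P,P'$ be lattice points in a fixed compact rectangle of $[2\st_0,T]\times\R$, where $\st_0\in(0,1)$. Let $d$ be their distance in scaled coordinates, and put $\tilde d=d+L^{-1/2}$. We may assume that $\tilde d$ is small. Take $A'=A+1$. If $2d\le\theta\le1$ and $p\in\Z_{\ge0}^2$ satisfies $\st(P-p)\ge\theta$, then \eqref{eq:hk2} and the smoothness of $\hk$ give
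\begin{equation}\label{eq:diff}
|\hk_L(P-p)-\hk_L(P'-p)|\le C\theta^{-2}\tilde d\,e^{-A'|\sx(p)|}.
\end{equation}

\textbf{Step 1} (the mean). On $\partial$ we have $\st(a)=|\sx(a)|/L$. By \eqref{eq:hk1}, the points with $\st(a)>\st_0$ contribute $O(Le^{-L\st_0})$ to the sum in \eqref{eq:mean}. To the remaining points we apply \eqref{eq:hk2} and \eqref{eq:diff}. This shows that $\E\cZ_L\to\hk_\st*\mu(\sx)$ locally uniformly and that $|\E\cZ_L(P)-\E\cZ_L(P')|\le C\tilde d$. The moment bounds and \eqref{eq:init} now follow from \eqref{eq:mean} and Fatou's lemma.

We also need a bound that is valid down to time zero. Since $\sum_y\hat\cR(x,y)=1/\hat\delta_2$, the estimate \eqref{eq:hk1} gives
\[
\sum_{\st(z)\le T}e^{2A|\sx(z)|}\hk_L(z)^2\le CL^2\sum_{0\le x\le CL^3}(x/L^3+L^{-2})^{-1/2}\le CL^5 .
\]
By \eqref{eq:mean} and Minkowski's inequality,
\begin{equation}\label{eq:l2}
\sum_{\st(p)\le T}e^{-2A|\sx(p)|}\big(\E\cZ_L(p)\big)^2\le CL^5 .
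\end{equation}

\textbf{Step 2} (the fluctuation). The centered part of $\cZ_L(P)-\cZ_L(P')$ is $\sum g\,\xi/\bZ$, where
\[
g(p)=K(P,p)\E\cZ_L(P)-K(P',p)\E\cZ_L(P')=L^{-1}\big(\hk_L(P-p)-\hk_L(P'-p)\big)\E\cZ_L(p).
\]
In particular $|g|\le C$. Take $\theta=\tilde d^{1/4}$. By \eqref{eq:diff} and \eqref{eq:l2}, the points with $\st(P-p)\ge\theta$ contribute at most $C\theta^{-4}\tilde d^2$ to $L^{-3}\sum g^2$. The other points of the support of $g$ lie in $O(\theta L^3)$ columns, so by \eqref{eq:K2} they contribute at most $C\theta^{1/2}$. Therefore \eqref{eq:ros} gives
\[
\|\cZ_L(P)-\cZ_L(P')\|_r\le C_r(d+L^{-1/2})^{1/16}.
\]

In lattice units, $\log\cZ_L$ is Lipschitz with constant $C/L$. So the last bound extends to non-lattice points, and for $d\le L^{-4}$ we also have the bound $C_rL^2d\le C_rd^{1/2}$. In all cases the norm is at most $C_rd^{1/128}$, and Kolmogorov's criterion applies.
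\end{proof}

For $\varphi\in C_c^\infty((0,\infty)\times\R)$ and a limit point $\cZ$, define
\[
\cM(\varphi)=-\iint\cZ\,(\partial_\st+\tfrac12\partial_\sx^2)\varphi .
\]

\begin{prop}[martingale problem]\label{prop:mart}
Let $\varphi$ be supported in $\{\st>s\}$. Let $\Psi$ be a bounded continuous function of finitely many values of $\cZ$ at times less than $s$. Then
\[
\E[\Psi\cM(\varphi)]=0,\qquad\E[\Psi\cM(\varphi)^2]=\lambda^2\,\E\Big[\Psi\iint\varphi^2\cZ^2\Big].
\]
\end{prop}
\begin{proof}
Sample the heights in order of increasing $\st$. View $\varphi$ as a lattice function, and let $\Psi_L$ be $\Psi$ evaluated at $\cZ_L$. For large $L$, $\Psi_L$ is $\cF_p$-measurable for all $p$ in the support of $\varphi$.

A lattice cell has scaled area $\omega_L=2\hat\delta_1\hat\delta_2L^{-3}\sim2IJ\beta_1\beta_2L^{-5}$. We have $\partial_x=\hat\delta_1(L^{-2}\partial_\st+L^{-1}\partial_\sx)$ and $\partial_y=\hat\delta_2(L^{-2}\partial_\st-L^{-1}\partial_\sx)$. By Taylor's formula, the adjoint of $\hat\cD$ satisfies
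\begin{equation}\label{eq:adj}
\hat\cD^*\varphi=\nabla_x\nabla_y\varphi-\hat\delta_1\nabla_y\varphi(\cdot+e_1)-\hat\delta_2\nabla_x\varphi(\cdot+e_2)=-L\omega_L(\partial_\st+\tfrac12\partial_\sx^2)\varphi+O(L^{-5}).
\end{equation}
Hence $\cM_L:=L^{-1}\sum\varphi\,\hat\xi=L^{-1}\sum\cZ_L\hat\cD^*\varphi$ converges to $\cM(\varphi)$, jointly with $\cZ_L$ and with bounded moments. Since $\E[\Psi_L\cM_L]=0$, the first identity follows.

Put $\cY=\cZ_L^2$. By \eqref{eq:four} and \eqref{eq:sigma},
\begin{equation}\label{eq:second}
\E[\Psi_L\cM_L^2]=(\beta_1-\beta_2)^2L^{-5}\sum_p\varphi(p)^2\,\E\big[\Psi_L\,(\sigma^2(v,h)\cY)(p^-)\big]+O(L^{-1}).
\end{equation}
Let $\tilde v=v-\rho_1$ and $\tilde h=h-\rho_2$. The difference $\sigma^2(v,h)-\sigma^2(\rho_1,\rho_2)$ is a linear combination of $\tilde v$, $\tilde h$ and $\tilde v\tilde h$, with bounded coefficients. We show that each of these contributes $O(1/L)$ to \eqref{eq:second}.

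For the linear terms, note that
\[
\nabla_x\cY=-2\ell\tilde v\cY+O(L^{-2}\cY),\qquad\nabla_y\cY=2\ell\tilde h\cY+O(L^{-2}\cY).
\]
Summation by parts and $\nabla(\varphi^2)=O(L^{-2})$ give the claim.

For the product, write $\Delta_x=\nabla_x\cZ_L(p^-)$ and $\Delta_y=\nabla_y\cZ_L(p^-)$. Then $\cZ_L(p)=\cZ_L(p^-)+\hat b_1\Delta_y+\hat b_2\Delta_x+\hat\xi(p)$. Squaring, we find
\begin{align*}
\E[\hat\cD\cY(p)\mid\cF_p]&=2\hat b_1\hat b_2\Delta_x\Delta_y-\hat b_1\hat\delta_1\Delta_y^2-\hat b_2\hat\delta_2\Delta_x^2+\E[\hat\xi(p)^2\mid\cF_p]\\
&=-2\ell^2(\tilde v\tilde h\cY)(p^-)+O\big(L^{-3}\cY(p^-)\big).
\end{align*}
So, up to $O(1/L)$, the contribution of $\tilde v\tilde h$ is a bounded multiple of
\[
L^{-3}\,\E\Big[\Psi_L\sum\varphi^2\,\hat\cD\cY\Big]=L^{-3}\,\E\Big[\Psi_L\sum\cY\,\hat\cD^*(\varphi^2)\Big].
\]
The last sum has $O(L^5)$ terms, and $\hat\cD^*(\varphi^2)=O(L^{-4})$ by \eqref{eq:adj}. The expression is therefore $O(L^{-2})$.

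We may thus replace $\sigma^2(v,h)$ by $\sigma^2(\rho_1,\rho_2)$ in \eqref{eq:second}. What remains is a Riemann sum, and it converges to the right side of the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Let $\cZ$ be a limit point. In Proposition \ref{prop:mart}, take $\varphi=g(\st)\psi(\sx)$ and let $g$ approach the indicator of an interval. This shows that, for every $s>0$ and $\psi\in C_c^\infty(\R)$,
\[
\int\psi\,\cZ(\st,\cdot)-\int\psi\,\cZ(s,\cdot)-\frac12\int_s^\st\!\!\int\psi''\cZ,\qquad\st\ge s,
\]
is a continuous martingale with bracket $\lambda^2\int_s^\st\!\int\psi^2\cZ^2$. By \eqref{eq:init}, $\|\cZ(\st,\sx)\|_2\le Ce^{A|\sx|}$ on compact time intervals in $(0,\infty)$.

The standard representation theorem for this martingale problem (\cite{KS88}; see also \cite[Proposition 4.11]{BeG97}) gives a white noise $\eta$, on an extension of the probability space, such that
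\[
\cZ(\st,\sx)=\hk_{\st-s}*\cZ(s,\cdot)(\sx)+\lambda\int_s^\st\!\!\int\hk_{\st-u}(\sx-y)\cZ(u,y)\,\eta(du\,dy),\qquad0<s<\st .
\]
By \eqref{eq:init}, the first term tends to $\hk_\st*\mu(\sx)$ in $L^2$ as $s\downarrow0$. So $\cZ$ is a mild solution of \eqref{eq:she}, with $\|\cZ\|_2\le C_T\hk_\st*\mu$. Mild solutions exist and are unique when $\int e^{-a\sx^2}d\mu<\infty$ for all $a>0$ \cite[Theorem 2.4]{CD15}. Uniqueness also holds in the possibly larger filtration used here. Indeed, the second moment $m$ of the difference of two solutions satisfies $m=\lambda^2\hk^2\star m$, where $\star$ is space-time convolution, and iteration gives $m=0$.

Finally, since $\mu\neq0$, the solution is almost surely strictly positive on $(0,\infty)\times\R$ \cite{Mue91,CK17}. We may therefore take logarithms.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i). Lemma \ref{lem:max}, applied with $\hat\cD$, gives $\bZ/W_\rho=1+O(1/L)$ on the whole quadrant. Proposition \ref{prop:qv} with $W=W_\rho$, together with \eqref{eq:sigma}, then yields
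\[
\E U(P)^2\ge cL^{-3}\sum_{z\in[0,N)^2}\hat\cR(z)^2-C\e^3 .
\]
We claim that the sum is at least $cL^3\e^2$. Suppose first that $N/L$ exceeds a large constant. Consider the points with $\st(z)\in[c\e^4,2c\e^4]$ and $\sx(z)^2\le\st(z)$, for a small $c$. They lie in $[0,N)^2$, and their number is of order $L^5\e^6$. By \eqref{eq:hk2}, $\hat\cR\ge c'L^{-1}\e^{-2}$ at each of them, which proves the claim. If $N/L$ is bounded, use instead $\hat\cR(x,y)\ge\hat b_1^x\hat b_2^y\ge c$ on $[0,L)^2$.

Thus $\E U(P)^2\ge c\e^2$ when $\e$ is small. Proposition \ref{prop:log} now gives $\operatorname{Var}\log(1+U)\ge c\e^2$ and $\E\log(1+U)\le-c\e^2$. Dividing by $\ell^2$ and $\ell$, respectively, proves (i).

(ii). Let $\cZ=\cZ(\theta,0)$, where $\mu$ is Lebesgue measure. By Theorems \ref{thm:kpz} and \ref{thm:gauss}(i), the argument of the sine converges in law to $\gamma\theta^{-1/4}(\log\cZ-\E\log\cZ)$. Here $\gamma\ne0$ does not depend on $\theta$. The Wiener chaos expansion and Brownian scaling give
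\[
\cZ=1+\lambda\theta^{1/4}G_1+\lambda^2\theta^{1/2}G_2+O_{L^2}(\theta^{3/4}),
\]
where $G_1,G_2$ have the joint law of the first two chaos terms at $\theta=\lambda=1$. We have $\E G_1^2=\pi^{-1/2}$ and
\[
\E[G_2G_1^2]=2\iint_{\substack{u,r\ge0\\u+r\le1}}\int\hk_u(y)^2\hk_{u+2r}(y)\,dy\,du\,dr=\frac1\pi\iint_{\substack{u,r\ge0\\u+r\le1}}\frac{du\,dr}{\sqrt{u(3u+4r)}}=\frac13 .
\]
Put $\Gamma=G_2-\frac12(G_1^2-\E G_1^2)$. The second bound in Proposition \ref{prop:log} passes to the limit, so
\[
\theta^{-1/4}(\log\cZ-\E\log\cZ)=\lambda G_1+\lambda^2\theta^{1/4}\Gamma+O_{L^1}(\theta^{1/2}).
\]
The expectation of the sine therefore converges to
\[
\gamma\lambda^2\theta^{1/4}\,\E[\Gamma\cos(\gamma\lambda G_1)]+O(\theta^{1/2}).
\]
Since $\Gamma$ lies in the second chaos, $\E[\Gamma\cos(\gamma\lambda G_1)]$ is a nonzero multiple of $\E[\Gamma G_1^2]=\frac13-\frac1\pi\ne0$. This proves (ii).
\end{proof}

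\begin{thebibliography}{CGST20}
\bibitem[BeG97]{BeG97} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. 183 (1997), 571--607.
\bibitem[Bol82]{Bol82} E. Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab. 10 (1982), 672--688.
\bibitem[BG19]{BG19} A. Borodin and V. Gorin, \emph{A stochastic telegraph equation from the six-vertex model}, Ann. Probab. 47 (2019), 4137--4194.
\bibitem[CD15]{CD15} L. Chen and R. C. Dalang, \emph{Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab. 43 (2015), 3006--3051.
\bibitem[CK17]{CK17} L. Chen and K. Kim, \emph{On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017), 358--388.
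\bibitem[CGST20]{CGST20} I. Corwin, P. Ghosal, H. Shen and L.-C. Tsai, \emph{Stochastic PDE limit of the six vertex model}, Comm. Math. Phys. 375 (2020), 1945--2038.
\bibitem[CP16]{CP16} I. Corwin and L. Petrov, \emph{Stochastic higher spin vertex models on the line}, Comm. Math. Phys. 343 (2016), 651--700.
\bibitem[CT17]{CT17} I. Corwin and L.-C. Tsai, \emph{KPZ equation limit of higher-spin exclusion processes}, Ann. Probab. 45 (2017), 1771--1798.
\bibitem[HH80]{HH80} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem[KS88]{KS88} N. Konno and T. Shiga, \emph{Stochastic partial differential equations for some measure-valued diffusions}, Probab. Theory Related Fields 79 (1988), 201--225.
\bibitem[Lin19]{LinKPZ} Y. Lin, \emph{KPZ equation limit of stochastic higher spin six vertex model}, arXiv:1905.11155.
\bibitem[Lin20]{Lin} Y. Lin, \emph{The stochastic telegraph equation limit of the stochastic higher spin six vertex model}, arXiv:2005.00620.
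\bibitem[Mue91]{Mue91} C. Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. 37 (1991), 225--245.
\bibitem[Pit97]{Pit97} J. Pitman, \emph{Probabilistic bounds on the coefficients of polynomials with only real zeros}, J. Combin. Theory Ser. A 77 (1997), 279--303.
\bibitem[ST19]{ST19} H. Shen and L.-C. Tsai, \emph{Stochastic telegraph equation limit for the stochastic six vertex model}, Proc. Amer. Math. Soc. 147 (2019), 2685--2705.
\end{thebibliography}
\end{document}
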